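\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\e{\varepsilon}
\newcommand\Id{\mathrm{Id}}
\newcommand\SO{\mathrm{SO}(3)}
\newcommand\II{\mathrm{II}}
\newcommand\WW{W^{2,2}_{\delta}}
\newcommand\wto{\rightharpoonup}
\newcommand\HH{\mathcal H}
\newcommand\VV{\mathcal V}
\newcommand\YY{\mathcal Y}
\newcommand\ZZ{\mathcal Z_\gamma}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
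\newcommand\Sym{\R^{2\times2}_{\sym}}

\title{A short derivation of the homogenized nonlinear plate theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Hornung, Neukamm and Vel\v{c}i\'c on the
$\Gamma$-limit, in the bending regime, of thin elastic plates with a periodic
microstructure whose period is at most of the order of the thickness.
The proof uses neither two-scale convergence nor the developability or smooth
approximation of $W^{2,2}$ isometric immersions. It treats all ratios of thickness
to period covered by the theorem at once, and it applies to every bounded
Lipschitz domain.
\end{abstract}

\section{Introduction}

In Kirchhoff's theory, a deformed plate with midplane $S\subset\R^2$ is a map
$u:S\to\R^3$ with
\begin{equation}\label{eq:iso}
  \partial_\alpha u\cdot\partial_\beta u=\delta_{\alpha\beta},
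  \qquad\alpha,\beta\in\{1,2\},
\end{equation}
and its energy is the integral of a quadratic function of the second fundamental
form $\II$. Friesecke, James and M\"uller \cite{FJM} obtained this model as a
$\Gamma$-limit of 3d nonlinear elasticity. Building on Neukamm's work on rods
\cite{Neu}, Hornung, Neukamm and Vel\v{c}i\'c \cite{HNV} found the limit for a
composite plate of thickness $h$ and period $\e$ when
$h/\e\to\gamma\in(0,\infty]$. This is Theorem~\ref{T:main} below.

Each half of their proof rests on a substantial ingredient. For the lower bound
they identify the two-scale limits of the strain. This involves two different
approximations of the deformation gradient, and a version of two-scale convergence
for unbounded sequences. For the upper bound they use the approximation of $W^{2,2}$
isometries by smooth ones of a special structure \cite{Hor1,Hor2} (see also
\cite{Pak}), together with Schmidt's solution of the linearized metric equation on
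such surfaces \cite{Sch}. Because of this, $\partial S$ is assumed to be piecewise
$C^1$.

The theorem has since been extended to part of the regime $\gamma=0$ \cite{Vel}, to
oscillations across the thickness \cite{MV}, to random materials \cite{HPV}, and to
prestrained plates \cite{BNPS}, where a wrinkling construction from \cite{PG} is
added. To our knowledge, all these extensions retain both two-scale convergence and
the approximation by smooth isometries.

The proof given here needs neither. For the lower bound we compare the strain with
its own translates. For the upper bound we work with the given $W^{2,2}$ isometry
and produce the required membrane strain by a short duality argument. Apart from
textbook analysis, we use only the rigidity estimate and the compactness theorem of
\cite{FJM}, on which \cite{HNV} relies as well. The condition that $\partial S$ be
piecewise $C^1$ turns out to be unnecessary.

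Section~\ref{S:framework} contains the setting, the theorem and an outline of the
argument. Section~\ref{S:strain} describes the oscillations of the strain, and
Section~\ref{S:proof} contains the proofs of the two bounds.

\section{General framework and main result}\label{S:framework}

Let $S\subset\R^2$ be a bounded Lipschitz domain. We put $I:=(-\frac12,\frac12)$,
$\Omega:=S\times I$, $Y:=[0,1)^2$ and $\YY:=\R^2/\Z^2$. We write $x=(x',x_3)$,
$\nabla'=(\partial_1,\partial_2)$ and $\nabla_h=(\nabla',\frac1h\partial_3)$.
Functions on $S$ are also regarded as functions on $\Omega$. After rescaling to
unit thickness, the energy of a deformation $u^h\in H^1(\Omega,\R^3)$ is
\[
  \mathcal E^{h,\e}(u^h):=\int_\Omega W\big(\tfrac{x'}{\e},\nabla_hu^h(x)\big)\,dx .
\]
It is set equal to $+\infty$ on $L^2\setminus H^1$.

\begin{assumption}\label{A:W}
The density $W:\R^2\times\R^{3\times3}\to[0,\infty]$ is measurable and $Y$-periodic
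in its first argument. There are $c_1,c_2,\rho>0$ such that, for almost every $y$,
the function $W(y,\cdot)$ is continuous and has the following properties.
\begin{itemize}
\item[(FI)] $W(y,RF)=W(y,F)$ for all $F\in\R^{3\times 3}$ and $R\in\SO$.
\item[(ND)] $W(y,F)\ge c_1\dist^2(F,\SO)$ for all $F$, and
  $W(y,F)\le c_2\dist^2(F,\SO)$ whenever $\dist^2(F,\SO)\le\rho$.
\item[(QE)] $W(y,\Id+G)=Q(y,G)+o(|G|^2)$ as $G\to0$, where $Q(y,\cdot)$ is a
  quadratic form.
\end{itemize}
\end{assumption}

The expansion (QE) is not required to be uniform in $y$.

\begin{assumption}\label{A:gamma}
The period $\e=\e(h)>0$ satisfies $\e\to0$ and $h/\e\to\gamma\in(0,\infty]$ as
$h\to0$.
\end{assumption}

We use the convention $\frac1\infty=0$, so that $\e/h\to\frac1\gamma<\infty$ in all
cases. Throughout, $h$ is small and $C$ denotes constants independent of $h$. For
$A\in\R^{2\times2}$, let $\iota(A)$ be the $3\times3$ matrix with upper left block
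$A$ and all other entries zero.

\begin{definition}[Relaxation formula]\label{D:relax}
Let $\ZZ$ be the space of all fields
\begin{align*}
  &(\nabla_y\phi,\tfrac1\gamma\partial_3\phi),
    &&\phi\in H^1(I\times\YY,\R^3), &&\text{if }\gamma<\infty,\\
  &(\nabla_y\phi,d),
    &&\phi\in L^2(I,H^1(\YY,\R^3)),\ d\in L^2(I,\R^3), &&\text{if }\gamma=\infty .
\end{align*}
For $A\in\Sym$ set
\[
  Q_{2,\gamma}(A):=\inf_{B\in\Sym,\ Z\in\ZZ}\
  \iint_{I\times Y}Q\big(y,\iota(x_3A+B)+Z\big)\,dy\,dx_3 .
\]
\end{definition}

The two cases have a common description. For every $\gamma\in(0,\infty]$, the space
$\ZZ$ consists of those square integrable fields which, as distributions, have the
form
\begin{equation}\label{eq:Z}
  Z=\big(\nabla_y\phi,\ \tfrac1\gamma\partial_3\phi+d\big),\qquad
  \phi\in L^2(I,H^1(\YY,\R^3)),\quad d\in L^2(I,\R^3).
\end{equation}
Indeed, if $\gamma<\infty$, then $\partial_3\phi\in L^2$, and $d$ is absorbed by
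adding $\gamma\int_0^{x_3}d$ to $\phi$. We call $Z$ \emph{smooth} if $\phi$ and $d$
can be taken smooth on $\overline I\times\YY$ and $\overline I$. Smooth fields are
$L^2$-dense in $\ZZ$.

Let $\WW(S,\R^3)$ be the set of all $u\in W^{2,2}(S,\R^3)$ satisfying \eqref{eq:iso}
almost everywhere. For such $u$ we write
\[
  n:=\partial_1u\wedge\partial_2u,\qquad
  R:=(\nabla'u,n)\in H^1(S,\SO),\qquad
  \II:=(\nabla'u)^t\nabla'n .
\]
The limit functional on $L^2(\Omega,\R^3)$ is
\[
  \mathcal E_\gamma(u):=
  \begin{cases}
    \int_SQ_{2,\gamma}(\II(x'))\,dx'&\text{if }u\in\WW(S,\R^3),\\
    +\infty&\text{otherwise.}
  \end{cases}
\]
When $\partial S$ is piecewise $C^1$, the following is the main theorem of \cite{HNV}.

\begin{theorem}\label{T:main}
Under Assumptions~\ref{A:W} and \ref{A:gamma} the following statements hold.
\begin{enumerate}[(i)]
\item (Lower bound). If $u^h-\fint_\Omega u^h\,dx\to u$ in $L^2(\Omega,\R^3)$, then
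  \[
    \liminf_{h\to0}h^{-2}\mathcal E^{h,\e(h)}(u^h)\ge\mathcal E_\gamma(u).
  \]
\item (Upper bound). Each $u\in\WW(S,\R^3)$ is the limit in $L^2(\Omega,\R^3)$ of a
  family $\{u^h\}_{h>0}$ with
  \[
    \lim_{h\to0}h^{-2}\mathcal E^{h,\e(h)}(u^h)=\mathcal E_\gamma(u).
  \]
\end{enumerate}
\end{theorem}

A sequence $u^h\in H^1(\Omega,\R^3)$ has \emph{finite bending energy} if
$\|\dist(\nabla_hu^h,\SO)\|_{L^2(\Omega)}\le Ch$. The two results that we take from
the literature read as follows.

\begin{theorem}[{\cite[Theorems~3.1 and 4.1]{FJM}}]\label{T:FJM}\mbox{}
\begin{enumerate}[(a)]
\item Let $U\subset\R^3$ be a bounded Lipschitz domain. For each $v\in H^1(U,\R^3)$
  there is $R_0\in\SO$ with
  \[
    \|\nabla v-R_0\|_{L^2(U)}\le C(U)\,\|\dist(\nabla v,\SO)\|_{L^2(U)} .
  \]
  The constant is invariant under translations and dilations of $U$.
\item If $u^h$ has finite bending energy, then there is $u\in\WW(S,\R^3)$ such that,
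  along a subsequence, $u^h-\fint_\Omega u^h\,dx\to u$ and
  $\nabla_hu^h\to(\nabla'u,n)$ in $L^2(\Omega)$.
\end{enumerate}
\end{theorem}

To describe the proof we need two more pieces of notation. As in \cite{Neu,HNV}, we
associate with $u^h$ its scaled gradient and its scaled strain,
\[
  F^h:=\nabla_hu^h,\qquad E^h:=\frac{\sqrt{(F^h)^tF^h}-\Id}{h}.
\]
They satisfy
\begin{equation}\label{eq:E}
  h|E^h|\le\dist(F^h,\SO),\qquad (F^h)^tF^h=\Id+2hE^h+h^2(E^h)^2 .
\end{equation}

Next, we write the relaxation formula as a projection. We have
$\dist(\Id+tG,\SO)=|t\sym G|+O(t^2)$. Hence (ND) and (QE) show that $Q(y,\cdot)$ is
nonnegative, that it vanishes on skew matrices, and that
\begin{equation}\label{eq:Q}
  c_1|\sym G|^2\le Q(y,G)=Q(y,\sym G)\le c_2|\sym G|^2 .
\end{equation}
As a pointwise limit, $Q$ is measurable and periodic in $y$. Write
$Q(y,G)=\mathbb L(y)G:G$ with $\mathbb L(y)$ symmetric, and equip
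$\HH:=L^2(I\times\YY,\R^{3\times3}_{\sym})$ with the equivalent scalar product
$\langle E,E'\rangle:=\iint_{I\times Y}\mathbb LE:E'$. Let
\[
  \VV:=\text{the closure in $\HH$ of }\{\iota(B)+\sym Z:\ B\in\Sym,\ Z\in\ZZ\},
\]
and let $\Xi(A)$ be the orthogonal projection of $x_3\iota(A)$ onto $\VV^\perp$.
Then $\Xi:\Sym\to\HH$ is linear and
\begin{equation}\label{eq:proj}
  Q_{2,\gamma}(A)=\|\Xi(A)\|_\HH^2,\qquad
  \Xi(A)\perp\VV,\qquad \Xi(A)-x_3\iota(A)\in\VV .
\end{equation}

The lower bound amounts to showing that, in a suitable weak sense, $E^h$ equals
$x_3\iota(\II)$ modulo $\VV$. By \eqref{eq:E}, the difference between $E^h$ and a
translate of $E^h$ is, to leading order, a rotated symmetrized gradient. Averaging
over the translations by one period cell, we find that $E^h$ is such a gradient plus
a field which does not oscillate on the cell. No approximation of $F^h$ by rotation
fields is needed, so no oscillations of such an approximation have to be tracked.

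For the upper bound we must realize the strain $\Xi(\II(x'))$. The difficulty is its
membrane part $B(x')$. This has to come from a displacement $hw(x')$ of the
midsurface, whose strain is $\sym((\nabla'u)^t\nabla'w)$. It is enough to attain $B$
approximately in $L^2$. By duality, we are led to show that a self-equilibrated
membrane stress vanishes wherever $\II\neq0$. We prove this for an arbitrary
$u\in\WW(S,\R^3)$ by integration by parts.

\section{Oscillations of the nonlinear strain}\label{S:strain}

We extend $f\in L^1(\Omega)$ by zero to $\R^2\times I$ and define its
\emph{periodization} by
\[
  P_hf(x_3,y):=\e^2\sum_{k\in\Z^2}f(\e(k+y),x_3),\qquad (x_3,y)\in I\times\YY .
\]
The sum has at most $C\e^{-2}$ nonzero terms, so $|P_hf|^2\le CP_h(|f|^2)$. A change
of variables shows that $P_h:L^p(\Omega)\to L^p(I\times\YY)$ is bounded uniformly in
$h$ for $p=1,2$, and that
\begin{equation}\label{eq:adj}
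  \int_\Omega f(x)\,g(x_3,\tfrac{x'}\e)\,dx=\iint_{I\times Y}(P_hf)\,g\,dy\,dx_3
\end{equation}
for functions $g$ on $I\times\YY$, whenever the left integrand is integrable. For
$f\in C_c(S)$, the Riemann sums $P_hf$ converge uniformly to $\int_Sf$. By density,
they converge in $L^1$ for $f\in L^1(S)$. Therefore
\begin{equation}\label{eq:mean}
  \int_\Omega f(x')\,g(x_3,\tfrac{x'}\e)\,dx\to\int_Sf\,dx'\iint_{I\times Y}g\,dy\,dx_3
\end{equation}
if either $f\in C_c(S)$ and $g\in L^1$, or $f\in L^1(S)$ and $g\in L^\infty$.

All that the lower bound requires of the strain is contained in the next statement.

\begin{proposition}\label{P:strain}
Let $u^h$ have finite bending energy, let $u\in\WW(S,\R^3)$, and suppose that
$F^h\to R=(\nabla'u,n)$ in $L^2(\Omega)$. Then for each $\zeta\in C_c^\infty(S)$,
every weak accumulation point of the bounded sequence $P_h(\zeta E^h)$ in $\HH$
belongs to
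\[
  x_3\,\iota\Big(\int_S\zeta\,\II\,dx'\Big)+\VV .
\]
\end{proposition}

\begin{remarks}
\begin{enumerate}[(i)]
\item This is an integrated form of the description of two-scale limits in
  \cite[Section~3]{HNV}. The operator $P_h$ is the $x'$-integral of the unfolding
  operator of \cite{CDG}.
\item Step~1 of the proof is the difference quotient argument of \cite{FJM}. In
  Step~2 we apply the same idea in the in-plane directions. The average used there
  is the Steklov average, a familiar tool in homogenization \cite{ZP}. The device of
  moving $R$ inside the gradient through slowly varying smooth approximations
  appears in \cite{MV}.
\end{enumerate}
\end{remarks}

Both steps use the following consequence of the rigidity estimate.

\begin{lemma}\label{L:shift}
Let $u^h$ have finite bending energy, let $S'\Subset S$ be open, and let $L>0$. For
$\xi\in\R^2$ with $|\xi|\le Lh$ and for $s\in[0,1)$, set
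\[
  \tau f(x):=f(x'+\xi,x_3+s),\qquad
  U_s:=S'\times(-\tfrac12,\tfrac12-s),\qquad
  D^h:=\frac{\tau F^h-F^h}{h}.
\]
Then, uniformly in $\xi$ and $s$,
\begin{equation}\label{eq:shift}
  \|D^h\|_{L^2(U_s)}\le C,\qquad
  \big\|\tau E^h-E^h-\sym\big((F^h)^tD^h\big)\big\|_{L^1(U_s)}\le Ch .
\end{equation}
\end{lemma}

\begin{proof}
Consider those $a\in h\Z^2$ for which $a+hY$ meets $S'$. For small $h$, the squares
$T_a:=a+h(-L-1,L+1)^2$ lie in $S$. The boxes $T_a\times hI$ are translated dilates of
a fixed box. Theorem~\ref{T:FJM}(a), applied to $(x',t)\mapsto u^h(x',t/h)$, gives
rotations $R_a$ with
\[
  \int_{T_a\times I}|F^h-R_a|^2\,dx\le C\int_{T_a\times I}\dist^2(F^h,\SO)\,dx .
\]
If $x'\in a+hY$, then $x'$ and $x'+\xi$ both lie in $T_a$. We use
$|\tau F^h-F^h|\le|\tau F^h-R_a|+|F^h-R_a|$ and sum over $a$. Since the $T_a$ have
bounded overlap, this gives the first estimate. Inserting $\tau F^h=F^h+hD^h$ into
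\eqref{eq:E}, we find
\[
  \tau E^h-E^h-\sym\big((F^h)^tD^h\big)
  =\tfrac h2\big((D^h)^tD^h+(E^h)^2-(\tau E^h)^2\big).
\]
This gives the second estimate.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:strain}]
Choose an open set $S'$ with $\spt\zeta\subset S'\Subset S$. We start from a
subsequence along which $P_h(\zeta E^h)$ converges weakly, and pass to further
subsequences freely. In particular, we may assume that
\[
  \int_S\zeta E^h\,dx'\wto E_0\qquad\text{in }L^2(I,\R^{3\times3}_{\sym}).
\]

\textbf{Step 1.} \emph{Vertical translations.} Take $\xi=0$ and $s\in(0,1)$ in
Lemma~\ref{L:shift}. Then $D^h=\nabla_hq^h$, where
\[
  q^h:=\frac{\tau u^h-u^h}{h}=\int_0^sF^h(x',x_3+t)e_3\,dt\ \to\ sn
  \qquad\text{in }L^2(U_s).
\]
As $D^h$ is bounded, $\nabla'q^h\wto s\nabla'n$ in $L^2(U_s)$. So the upper left
block $(\nabla'u^h)^t\nabla'q^h$ of $(F^h)^tD^h$ converges weakly in $L^1(U_s)$ to
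$s\,\II$. By \eqref{eq:shift}, the upper left block $E_0'$ of $E_0$ satisfies
\[
  E_0'(x_3+s)-E_0'(x_3)=s\int_S\zeta\,\II\,dx'
  \qquad\text{for a.e. }x_3\in(-\tfrac12,\tfrac12-s).
\]
Since $s$ is arbitrary, $E_0'-x_3\int_S\zeta\,\II$ is a constant symmetric matrix.
The remaining entries of $E_0$ form a field $\sym(d\otimes e_3)$ with
$d\in L^2(I,\R^3)$, which lies in $\VV$ by \eqref{eq:Z}. Hence
\begin{equation}\label{eq:E0}
  E_0\in x_3\,\iota\Big(\int_S\zeta\,\II\,dx'\Big)+\VV .
\end{equation}

\textbf{Step 2.} \emph{Horizontal translations.} Let $Y_0:=(-\frac12,\frac12)^2$ and
\[
  \overline f(x):=\int_{Y_0}f(x'+\e\eta,x_3)\,d\eta,\qquad
  z^h:=\frac{u^h-\overline{u^h}}{h}.
\]
Because $\e\le Ch$, we may average \eqref{eq:shift}, with $s=0$, over
$\xi\in\e Y_0$. This yields
\begin{equation}\label{eq:z}
  \|\nabla_hz^h\|_{L^2(U_0)}\le C,\qquad
  \big\|E^h-\overline{E^h}-\sym\big((F^h)^t\nabla_hz^h\big)\big\|_{L^1(U_0)}\le Ch .
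\end{equation}
Since $\int_{Y_0}\eta\,d\eta=0$, we also have
\[
  z^h(x)=-\e\int_{Y_0}\int_0^1
  \frac{\nabla'u^h(x'+t\e\eta,x_3)-\nabla'u^h(x)}{h}\,\eta\,dt\,d\eta ,
\]
so $\|z^h\|_{L^2(U_0)}\le C\e$ by \eqref{eq:shift}.

Choose uniformly bounded $\widetilde R^h\in C^\infty(\overline S,\R^{3\times3})$
which converge to $R$ in $L^2(S)$ so slowly that
$\e\|\nabla'\widetilde R^h\|_{L^\infty}\to0$. The function
$w^h:=\zeta(\widetilde R^h)^tz^h$, extended by zero, belongs to
$H^1(\R^2\times I,\R^3)$, and
\[
  \nabla_hw^h-\zeta(\widetilde R^h)^t\nabla_hz^h\to0\qquad\text{in }L^2(\Omega).
\]
In particular, $\nabla_hw^h$ is bounded in $L^2(\Omega)$. Moreover,
$F^h-\widetilde R^h\to0$ in $L^2$, and
$\|\zeta\overline{E^h}-\overline{\zeta E^h}\|_{L^2}\le C\e$ because $\zeta$ is
Lipschitz. Thus \eqref{eq:z} implies
\begin{equation}\label{eq:dec}
  \zeta E^h-\overline{\zeta E^h}-\sym\nabla_hw^h\to0\qquad\text{in }L^1(\Omega).
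\end{equation}

\textbf{Step 3.} \emph{Periodization.} We apply $P_h$ to \eqref{eq:dec}. By
periodicity,
\[
  P_h\big(\overline{\zeta E^h}\big)(x_3,y)
  =\int_{Y_0}P_h(\zeta E^h)(x_3,y+\eta)\,d\eta
  =\int_S\zeta E^h\,dx'\ \wto\ E_0 .
\]
The fields $Z^h:=P_h(\nabla_hw^h)$ are bounded in $L^2$, and
\[
  Z^h=\big(\nabla_y\phi^h,\ \tfrac\e h\partial_3\phi^h+d^h\big),
\]
where
\[
  \phi^h:=\frac1\e\Big(P_hw^h-\int_YP_hw^h\,dy\Big),\qquad d^h:=\int_YZ^he_3\,dy .
\]
Here $d^h$ is bounded in $L^2(I)$. By Poincar\'e's inequality on $\YY$, the sequence
$\phi^h$ is bounded in $L^2(I,H^1(\YY))$. Passing to weak limits and using
$\e/h\to\frac1\gamma$, we obtain $Z^h\wto Z$ in $L^2$ with $Z$ of the form
\eqref{eq:Z}. By \eqref{eq:dec}, the weak limit of $P_h(\zeta E^h)$ is
$E_0+\sym Z$. The claim now follows from \eqref{eq:E0}.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Both bounds use the following form of the expansion (QE).

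\begin{lemma}\label{L:lin}
Let $0<t_h\to0$. There are functions $r^h:S\to[0,c_2]$ with $r^h\to0$ in $L^1(S)$
such that, for small $h$ and every $u^h\in H^1(\Omega,\R^3)$,
\[
  \big|h^{-2}W(\tfrac{x'}\e,F^h)-Q(\tfrac{x'}\e,E^h)\big|\le r^h|E^h|^2
  \qquad\text{a.e. on }\{\dist(F^h,\SO)\le t_h\}.
\]
\end{lemma}

\begin{proof}
Let $r(y,t):=\sup_{0<|G|\le t}|G|^{-2}|W(y,\Id+G)-Q(y,G)|$. By continuity, the
supremum can be taken over a countable set, so $r$ is measurable and periodic in
$y$. By (ND) and \eqref{eq:Q}, we have $r\le c_2$ for $t^2\le\rho$. By (QE),
$r(y,t)\to0$ as $t\to0$ for a.e.\ $y$. Thus $r^h(x'):=r(x'/\e,t_h)$ satisfies
$\int_Sr^h\le C\int_Yr(y,t_h)\,dy\to0$.

Where $\dist(F^h,\SO)\le t_h<1$, we have $\det F^h>0$ and $|hE^h|\le t_h$. There the
polar decomposition and (FI) give
$W(\frac{x'}\e,F^h)=W(\frac{x'}\e,\Id+hE^h)$, and the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} (lower bound)]
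We may suppose that the lower limit is finite and, after passing to a sequence
$h\to0$, that it is a limit. By (ND), $u^h$ has finite bending energy. By
Theorem~\ref{T:FJM}(b), $u\in\WW(S,\R^3)$ and, along a subsequence, $F^h\to R$ in
$L^2(\Omega)$.

As in \cite{FJM}, we discard the set where the strain is large. Apply
Lemma~\ref{L:lin} with $t_h=\sqrt h$. Put $\theta^h:=(1-r^h/c_1)_+^{1/2}$ where
$\dist(F^h,\SO)\le\sqrt h$, and $\theta^h:=0$ on the complement, which has measure at
most $Ch$. Then $0\le\theta^h\le1$ and $\theta^h\to1$ in $L^2(\Omega)$. By
\eqref{eq:Q},
\[
  h^{-2}W(\tfrac{x'}\e,F^h)\ge Q(\tfrac{x'}\e,\theta^hE^h)\qquad\text{a.e. in }\Omega .
\]
Since $\theta^hE^h$ is bounded in $L^2$ and $\theta^hE^h-E^h\to0$ in $L^1$,
Proposition~\ref{P:strain} remains true with $\theta^hE^h$ in place of $E^h$.

We now use the cell solutions as oscillating test functions, in the manner of Tartar
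\cite{Tar}. Fix a basis $A_1,A_2,A_3$ of $\Sym$ and functions
$\zeta_i\in C_c^\infty(S)$. Set
\[
  A(x'):=\sum_i\zeta_i(x')A_i,\qquad
  X^h(x):=\sum_i\zeta_i(x')\,\Xi(A_i)(x_3,\tfrac{x'}\e).
\]
The inequality $Q(y,E)\ge2\,\mathbb L(y)X:E-Q(y,X)$ and \eqref{eq:adj} give
\[
  h^{-2}\mathcal E^{h,\e}(u^h)\ge
  2\sum_i\big\langle\Xi(A_i),P_h(\zeta_i\theta^hE^h)\big\rangle
  -\int_\Omega Q(\tfrac{x'}\e,X^h)\,dx .
\]
We pass to the limit in the first term by Proposition~\ref{P:strain} and
\eqref{eq:proj}, and in the second by \eqref{eq:mean}:
\[
  \lim_{h\to0}h^{-2}\mathcal E^{h,\e}(u^h)\ge
  \int_S\Big(2\langle\Xi(A),\Xi(\II)\rangle-\|\Xi(A)\|_\HH^2\Big)\,dx' .
\]
As $A\to\II$ in $L^2(S)$, the right-hand side tends to $\mathcal E_\gamma(u)$.
\end{proof}

We turn to the upper bound. Its main ingredient is the next proposition. In the
statement and in its proof, all derivatives are in the plane, and we write $x$ and
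$\nabla$ for $x'$ and $\nabla'$.

\begin{proposition}\label{P:dense}
Let $u\in\WW(S,\R^3)$, and let $B\in L^2(S,\Sym)$ vanish almost everywhere on
$\{\II=0\}$. Then $B$ lies in the $L^2$-closure of
\[
  \big\{\sym\big((\nabla u)^t\nabla w\big):\ w\in C^\infty(\overline S,\R^3)\big\}.
\]
\end{proposition}

This closure is the space of finite strains of \cite{LMP}. For regular developable
surfaces, results of this kind are obtained by integrating along the rulings, see
\cite[Lemma~3.3]{Sch} and \cite{HLP}. We use instead a fact which is classical in the
theory of the von K\'arm\'an equations, cf.\ \cite[Chapter~5]{Cia}.

\begin{lemma}\label{L:airy}
Let $N\in L^2(\R^2,\Sym)$ have compact support and satisfy $\dv N=0$ in $\R^2$. Then
$N=\cof\nabla^2\psi$ for some compactly supported $\psi\in H^2(\R^2)$. If in addition
$\det N=0$ almost everywhere, then $N=0$.
\end{lemma}

\begin{proof}
Two applications of the Poincar\'e lemma give $\psi\in H^2_{\mathrm{loc}}(\R^2)$ with
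$N=\cof\nabla^2\psi$. Outside a large disc $\psi$ is affine, and we subtract this
affine function. We have $\dv(N\nabla\psi)=N:\nabla^2\psi=2\det N$ and
$\dv(Nx)=\Delta\psi$. Therefore
\[
  \int_{\R^2}|x|^2\det N=-\int_{\R^2}Nx\cdot\nabla\psi
  =\int_{\R^2}\psi\,\Delta\psi=-\int_{\R^2}|\nabla\psi|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:dense}]
Let $\sigma\in L^2(S,\Sym)$ satisfy
\begin{equation}\label{eq:orth}
  \int_S\sigma:(\nabla u)^t\nabla w\,dx=0
\end{equation}
for all $w\in C^\infty(\overline S,\R^3)$, and hence for all $w\in H^1(S,\R^3)$. We
show that $\sigma=0$ a.e.\ on $\{\II\neq0\}$. Then every such $\sigma$ is orthogonal
to $B$, which proves the proposition. We shall repeatedly use that the gradient of a
function in $W^{1,1}_{\mathrm{loc}}$ vanishes a.e.\ on each of its level sets.

\textbf{Step 1.} \emph{The Airy function.} Differentiating \eqref{eq:iso} gives
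$\partial_\alpha\partial_\beta u=-\II_{\alpha\beta}\,n$. Consequently,
\[
  \det\II=\partial_1^2u\cdot\partial_2^2u-|\partial_1\partial_2u|^2
  =\partial_2(\partial_1^2u\cdot\partial_2u)
   -\partial_1(\partial_1\partial_2u\cdot\partial_2u)=0,
\]
where the middle identity holds in distributions for all $H^2$ maps, by
approximation.

For smooth $g:\R^2\to\R^2$ and $f:\R^2\to\R$, the field $w=(\nabla u)g+fn$ belongs to
$H^1(S,\R^3)$ and satisfies $(\nabla u)^t\nabla w=\nabla g+f\,\II$. Extend $\sigma$
by zero. Then \eqref{eq:orth} gives
\[
  \dv\sigma=0\ \text{ in }\R^2,\qquad\sigma:\II=0\ \text{ a.e. in }S .
\]
By Lemma~\ref{L:airy}, $\sigma=\cof\nabla^2\psi$ with $\psi\in H^2(\R^2)$.

Let $v$ be one of the three components of $u$, extended to a function in
$H^2(\R^2)$, and put $M:=\cof\nabla^2v$. At a.e.\ point of $S$, the matrix
$\nabla^2v$ is a multiple of $\II$, while $\nabla^2\psi=0$ outside $S$. Hence
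\begin{equation}\label{eq:M}
  \dv M=0\ \text{ and }\ M:\nabla^2\psi=0\ \text{ in }\R^2,\qquad
  \det M=0\ \text{ in }S .
\end{equation}
Wherever $\II\ne0$, at least one component of $u$ has nonzero Hessian. So it suffices
to prove that $\nabla^2\psi=0$ a.e.\ on $\{M\ne0\}$. To this end we construct a
scalar function $m$ such that Lemma~\ref{L:airy} applies to $mM$.

\textbf{Step 2.} \emph{Stream functions.} Since $S$ is a bounded Lipschitz domain,
$\partial S$ is a null set and $\R^2\setminus\overline S$ has finitely many
components $O_1,\dots,O_p$. On $O_j$, the function $\psi$ agrees with an affine
function $\ell_j$. Put $\psi_j:=\psi-\ell_j$ on $\R^2$.

By \eqref{eq:M}, the locally integrable field $M\nabla\psi_j$ is divergence free in
$\R^2$. Let $J$ be the rotation by $\pi/2$. Then there is
$\chi_j\in W^{1,1}_{\mathrm{loc}}(\R^2)$ with
\[
  \nabla\chi_j=JM\nabla\psi_j .
\]
It is constant on $O_j$, and we take this constant to be zero. Since
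$MJM=(\det M)J$, we have
\begin{equation}\label{eq:chi}
  \psi_j=\chi_j=0\ \text{ in }O_j,\qquad
  |M\nabla\psi_j|=|\nabla\chi_j|,\qquad
  M\nabla\chi_j=0\ \text{ a.e. in }S .
\end{equation}

\textbf{Step 3.} \emph{The multiplier.} For $k\in\mathbb N$ define
\[
  m_k:=\min\Big\{\big(1-\tfrac1k|\nabla\psi|\big)_+,\
  |\psi_1|+k|\chi_1|,\ \dots,\ |\psi_p|+k|\chi_p|\Big\}
  \in W^{1,1}_{\mathrm{loc}}(\R^2).
\]
These functions take values in $[0,1]$ and vanish a.e.\ outside $S$. As
$k\to\infty$, they increase to a function $m$ with
\begin{equation}\label{eq:m}
  m\ge\min\{1,|\psi_1|,\dots,|\psi_p|\}.
\end{equation}
At almost every point, $\nabla m_k$ is the gradient of any entry that attains the
minimum. On $\{m_k>0\}$ we have $|\nabla\psi|<k$, and so
$|\nabla\chi_j|\le(k+|\nabla\ell_j|)|M|$ there. It follows that $m_k\in H^1(\R^2)$.
The product rule therefore applies and gives $\dv(m_kM)=M\nabla m_k$.

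Where the first entry attains the minimum,
$|M\nabla m_k|\le\frac1k|M||\nabla^2\psi|$. At a.e.\ point of $S$ where
$|\psi_j|+k|\chi_j|$ attains it, we have $|\chi_j|\le\frac1k$, and \eqref{eq:chi}
gives
\[
  |M\nabla m_k|\le|M\nabla\psi_j|+k|M\nabla\chi_j|=|\nabla\chi_j| .
\]
Hence
\[
  \|\dv(m_kM)\|_{L^1(\R^2)}\le\frac1k\int_S|M||\nabla^2\psi|
  +\sum_{j=1}^p\int_{S\cap\{|\chi_j|\le1/k\}}|\nabla\chi_j| .
\]
The right-hand side tends to zero, because $\nabla\chi_j=0$ a.e.\ on $\{\chi_j=0\}$.
Thus $\dv(mM)=0$ in $\R^2$.

The field $mM$ is symmetric and square integrable. It vanishes outside $S$, and its
determinant is zero by \eqref{eq:M}. So $mM=0$ by Lemma~\ref{L:airy}. In view of
\eqref{eq:m}, the set $\{M\ne0\}$ is covered, up to a null set, by the sets
$\{\psi_j=0\}$. Almost everywhere on $\{\psi_j=0\}$ we have $\nabla\psi_j=0$, and
therefore also $\nabla^2\psi=\nabla^2\psi_j=0$.
\end{proof}

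The next lemma provides the recovery sequences. The ansatz is that of
\cite{Sch,HNV}, with two changes. The correctors are written in fixed coordinates, so
that $R$ is never differentiated in them. Also, $u$ and $n$ are mollified on the
scale $h$. The mollified frame stays uniformly close to $\SO$ by an argument of
Schoen and Uhlenbeck \cite{SU}, which we include.

\begin{lemma}\label{L:rec}
Let $u\in\WW(S,\R^3)$ and $w,b\in C^\infty(\overline S,\R^3)$. For $i=1,2,3$, let
$K_i\in C^\infty(\overline S,\R^{3\times3})$, and let $Z_i\in\ZZ$ be smooth. Set
\begin{equation}\label{eq:G}
  \Gamma(x,y):=(\nabla'w,b)(x')+\sum_iK_i(x')Z_i(x_3,y),\qquad
  G:=x_3\,\iota(\II)+R^t\,\Gamma .
\end{equation}
Then there are $u^h\in H^1(\Omega,\R^3)$ with $u^h\to u$ in $L^2(\Omega,\R^3)$ and
\[
  \lim_{h\to0}h^{-2}\mathcal E^{h,\e}(u^h)=\iint_{\Omega\times Y}Q(y,G(x,y))\,dy\,dx .
\]
\end{lemma}

\begin{proof}
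\textbf{Step 1.} \emph{Mollification.} Extend $u$ to $H^2(\R^2,\R^3)$ and $n$ to
$H^1(\R^2,\R^3)$, and keep the notation $R=(\nabla'u,n)$. Let $\kappa$ be a radial
mollifier supported in the unit disc. Denote by $\hat u^h$, $\hat n^h$ and
$\hat R^h=(\nabla'\hat u^h,\hat n^h)$ the convolutions with $h^{-2}\kappa(\cdot/h)$.
Then $\nabla'\hat n^h\to\nabla'n$ in $L^2$. Since translations are continuous in
$L^2$ and $\int\eta\,\kappa(\eta)\,d\eta=0$,
\begin{equation}\label{eq:moll1}
  \frac{\hat R^h-R}{h}
  =-\int_{\R^2}\int_0^1\kappa(\eta)\,(\eta\cdot\nabla')R(\cdot-th\eta)\,dt\,d\eta
  \ \to\ 0\qquad\text{in }L^2(\R^2).
\end{equation}
Let $\omega(h)$ be the supremum of $\|\nabla'R\|_{L^2(D)}$ over all discs $D$ of
radius $h$. Then $\omega(h)\to0$. Let $x'\in S$, and let $D$ be the disc of radius
$h$ about $x'$. The Cauchy--Schwarz inequality gives
$h|\nabla'\hat R^h(x')|\le C\omega(h)$. Poincar\'e's inequality gives
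\[
  |S\cap D|\,\dist^2(\hat R^h(x'),\SO)\le\int_D|R-\hat R^h(x')|^2\le Ch^2\omega(h)^2 .
\]
As $S$ is Lipschitz, $|S\cap D|\ge h^2/C$. We conclude that
\begin{equation}\label{eq:moll2}
  \sup_S\Big(\dist(\hat R^h,\SO)+h|\nabla'\hat R^h|\Big)\to0 .
\end{equation}

\textbf{Step 2.} \emph{The ansatz.} Write $Z_i$ as in \eqref{eq:Z} with smooth
$\phi_i$ and $d_i$, and define
\[
  u^h:=\hat u^h+hx_3\hat n^h+hw+h^2x_3b
  +\sum_iK_i\Big(h\e\,\phi_i(x_3,\tfrac{x'}\e)+h^2\int_0^{x_3}d_i(t)\,dt\Big).
\]
Then $u^h\to u$ in $L^2(\Omega)$. Since $\e\to0$ and $\e/h\to\frac1\gamma$,
\[
  F^h=\hat R^h+hx_3(\nabla'\hat n^h,0)+h\,\Gamma(x,\tfrac{x'}\e)+o(h)
  \qquad\text{uniformly in }\Omega .
\]
By \eqref{eq:moll2}, $\dist(F^h,\SO)\to0$ uniformly. Define $G^h$ by
$F^h=R(\Id+hG^h)$. From \eqref{eq:moll1} and $R^t(\nabla'n,0)=\iota(\II)$ we obtain
\[
  G^h-G(x,\tfrac{x'}\e)\to0\qquad\text{in }L^2(\Omega).
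\]
Since $|G|\le|\II|+C$, the functions $|G^h|^2$ are equi-integrable along every
sequence $h\to0$. By \eqref{eq:E}, we have $|E^h|\le|G^h|$ and
$E^h-\sym G^h=\frac h2\big((G^h)^tG^h-(E^h)^2\big)$. Hence
\[
  |E^h-\sym G^h|\le\min\{2|G^h|,\,h|G^h|^2\},
\]
and the right-hand side tends to zero in $L^2(\Omega)$ by Vitali's theorem.

For suitable $t_h\to0$, the estimate of Lemma~\ref{L:lin} holds a.e.\ in $\Omega$.
By equi-integrability, $\int_\Omega r^h|E^h|^2\to0$. Using \eqref{eq:Q}, we arrive at
\[
  h^{-2}\mathcal E^{h,\e}(u^h)
  =\int_\Omega Q\big(\tfrac{x'}\e,G(x,\tfrac{x'}\e)\big)\,dx+o(1).
\]
Finally, $Q(y,G(x,y))$ is a finite sum of products $f(x')g(x_3,y)$ with
$f\in L^1(S)$ and $g$ bounded. So the claim follows from \eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} (upper bound)]
The limit in Lemma~\ref{L:rec} is $\|\sym G\|^2_{L^2(S,\HH)}$, whereas
$\mathcal E_\gamma(u)=\|\Xi(\II)\|^2_{L^2(S,\HH)}$. By a diagonal argument, it is
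enough to approximate $\Xi(\II)$ in $L^2(S,\HH)$ by fields $\sym G$ with $G$ of the
form \eqref{eq:G}.

Write $\II=\sum_ia_iA_i$, where $A_1,A_2,A_3$ is a basis of $\Sym$ and
$a_i\in L^2(S)$. By \eqref{eq:proj}, the fields $V_i:=\Xi(A_i)-x_3\iota(A_i)$ belong
to $\VV$. For matrices $B_i\in\Sym$, put $B:=\sum_ia_iB_i$. Then
\begin{align*}
  \sym G-\Xi(\II)
  ={}&\sum_ia_i\big(\iota(B_i)+\sym Z_i-V_i\big)
    +\sum_i\sym\big(R^t(K_i-a_iR)Z_i\big)\\
  &+\Big(\sym\big(R^t(\nabla'w,b)\big)-\iota(B)\Big).
\end{align*}
We make the three terms on the right arbitrarily small, one after the other. For the
first, we choose $B_i$ and smooth $Z_i$ according to the definition of $\VV$. For the
second, we choose $K_i$ close to $a_iR$ in $L^2(S)$.

For the third, observe that $B$ vanishes wherever $\II$ does. By
Proposition~\ref{P:dense}, there is a smooth $w$ for which
$\sym((\nabla'u)^t\nabla'w)$ is close to $B$ in $L^2(S)$. The bounded field
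$b_0:=-\sum_\alpha(n\cdot\partial_\alpha w)\,\partial_\alpha u$ satisfies
\[
  \sym\big(R^t(\nabla'w,b_0)\big)=\iota\big(\sym((\nabla'u)^t\nabla'w)\big).
\]
Choosing a smooth $b$ close to $b_0$ in $L^2(S)$ completes the proof.
\end{proof}

\begin{thebibliography}{BNPS23}

\bibitem[BNPS23]{BNPS}
K.~B\"ohnlein, S.~Neukamm, D.~Padilla-Garza and O.~Sander.
A homogenized bending theory for prestrained plates.
\emph{J. Nonlinear Sci.} 33 (2023). arXiv:2203.11098.

\bibitem[Cia97]{Cia}
P.~G. Ciarlet.
\emph{Mathematical Elasticity, Vol.~II: Theory of Plates}.
North-Holland, Amsterdam, 1997.

\bibitem[CDG02]{CDG}
D.~Cioranescu, A.~Damlamian and G.~Griso.
Periodic unfolding and homogenization.
\emph{C. R. Math. Acad. Sci. Paris} 335 (2002), 99--104.

\bibitem[FJM02]{FJM}
G.~Friesecke, R.~D. James and S.~M\"uller.
A theorem on geometric rigidity and the derivation of nonlinear plate theory from
three-dimensional elasticity.
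\emph{Comm. Pure Appl. Math.} 55 (2002), 1461--1506.

\bibitem[Hor11a]{Hor1}
P.~Hornung.
Fine level set structure of flat isometric immersions.
\emph{Arch. Ration. Mech. Anal.} 199 (2011), 943--1014.

\bibitem[Hor11b]{Hor2}
P.~Hornung.
Approximation of flat $W^{2,2}$ isometric immersions by smooth ones.
\emph{Arch. Ration. Mech. Anal.} 199 (2011), 1015--1067.

\bibitem[HLP12]{HLP}
P.~Hornung, M.~Lewicka and M.~R. Pakzad.
Infinitesimal isometries on developable surfaces and asymptotic theories for thin
developable shells. arXiv:1210.0047.

\bibitem[HNV14]{HNV}
P.~Hornung, S.~Neukamm and I.~Vel\v{c}i\'c.
Derivation of a homogenized nonlinear plate theory from 3d elasticity.
\emph{Calc. Var. Partial Differential Equations} 51 (2014), 677--699.
arXiv:1210.5461.

\bibitem[HPV15]{HPV}
P.~Hornung, M.~Pawelczyk and I.~Vel\v{c}i\'c.
Stochastic homogenization of the bending plate model. arXiv:1512.02368.

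\bibitem[LMP10]{LMP}
M.~Lewicka, M.~G. Mora and M.~R. Pakzad.
Shell theories arising as low energy $\Gamma$-limit of 3d nonlinear elasticity.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 9 (2010), 253--295.

\bibitem[MV14]{MV}
M.~Marohni\'c and I.~Vel\v{c}i\'c.
Homogenization of bending theory for plates; the case of elastic laminates.
arXiv:1410.0047.

\bibitem[Neu12]{Neu}
S.~Neukamm.
Rigorous derivation of a homogenized bending-torsion theory for inextensible rods
from three-dimensional elasticity.
\emph{Arch. Ration. Mech. Anal.} 206 (2012), 645--706.

\bibitem[PG20]{PG}
D.~Padilla-Garza.
Dimension reduction through Gamma convergence for general prestrained thin elastic
sheets. arXiv:2002.07018.

\bibitem[Pak04]{Pak}
M.~R. Pakzad.
On the Sobolev space of isometric immersions.
\emph{J. Differential Geom.} 66 (2004), 47--69.

\bibitem[Sch07]{Sch}
B.~Schmidt.
Plate theory for stressed heterogeneous multilayers of finite bending energy.
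\emph{J. Math. Pures Appl.} 88 (2007), 107--122.

\bibitem[SU83]{SU}
R.~Schoen and K.~Uhlenbeck.
Boundary regularity and the Dirichlet problem for harmonic maps.
\emph{J. Differential Geom.} 18 (1983), 253--268.

\bibitem[Tar09]{Tar}
L.~Tartar.
\emph{The General Theory of Homogenization}.
Springer, Berlin, 2009.

\bibitem[Vel12]{Vel}
I.~Vel\v{c}i\'c.
On the derivation of homogenized bending plate model. arXiv:1212.2594.

\bibitem[ZP16]{ZP}
V.~V. Zhikov and S.~E. Pastukhova.
Operator estimates in homogenization theory.
\emph{Russian Math. Surveys} 71 (2016), 417--511.

\end{thebibliography}

\end{document}
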